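\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\title[Weighted projective planes without negative curves]{Infinitely many blown up weighted projective planes without negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The birational geometry of the blow up of a weighted projective plane $\PP(a,b,c)$ at the identity of its torus is usually studied through a curve of negative self-intersection other than the exceptional one. We prove that in characteristic zero there is no such curve for infinitely many triples of pairwise coprime weights. We also prove that triples without such a curve exist in characteristic $p$ for a positive proportion of all primes $p$. The weights are perfect squares. The proof combines Frobenius twists of Pad\'e approximants, a polynomial family of weights, and the distribution of primes in short intervals.
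\end{abstract}

\maketitle

\section{Introduction}

Blowing up the identity $e$ of the dense torus is the simplest way to leave toric geometry, and the resulting varieties are poorly understood. They occur in moduli theory. Gallardo and Schaffler \cite{GS24} relate the first non-toric wall crossing for weighted stable hyperplane arrangements to the blow up at $e$ of a generalized Losev--Manin space, and show that the Mori dream property fails for this blow up when there are enough hyperplanes. That result rests on \cite{CT15,GK16,HKL18}, where the problem is reduced to the surfaces
\[
Y(a,b,c):=\Bl_e\PP(a,b,c),\qquad a,b,c\ \text{pairwise coprime}.
\]
Let $E$ be the exceptional curve. A \emph{negative curve} on $Y(a,b,c)$ is an irreducible curve $\Gamma\neq E$ with $\Gamma^2<0$. Such a curve determines the cone of curves, and it is the starting point of the analysis of the Cox ring, which is the extended symbolic Rees algebra of the monomial curve $(t^a,t^b,t^c)$, see \cite{Cut91,GK16}.

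Whether a negative curve always exists is a basic question about these surfaces, see \cite{KM09,CK11,LU21,GGK21a}. Computations suggest that it often does not, but they can only exclude curves of bounded degree. The closest earlier result is due to Gonz\'alez-Anaya, Gonz\'alez, and Karu \cite{GGK21b}. Using characteristic $2$, they found a family of toric surfaces of Picard number one whose blow ups have no negative curve. Those surfaces are proper quotients of weighted projective planes. We treat the weighted projective planes themselves, and we let the characteristic vary.

\begin{theorem}[Theorem~\ref{thm:count}~(i)]
\label{thm:mainA}
There is a set of primes of positive lower density with the following property. For each $p$ in this set there are pairwise coprime perfect squares $a,b,c>1$ such that, in characteristic $p$, the surface $Y(a,b,c)$ contains an irreducible curve of self-intersection zero and no negative curve.
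\end{theorem}

The proof occupies \S\,\ref{sec:curves}--\S\,\ref{sec:primes}. In \S\,\ref{sec:curves} we construct curves of the form $\xi^p=\varphi(t)$, where $\xi,t$ are birational coordinates on the torus and $\varphi$ comes from a Pad\'e approximant of a binomial. Such a curve has self-intersection zero when one equation and two inequalities hold. The main difficulty is to meet these conditions with coprime weights for infinitely many $p$. In \S\,\ref{sec:weights} we find a polynomial family of solutions that is large enough for $p$ to range over many intervals of length about $p^{1/4}$. In \S\,\ref{sec:primes} we show that these intervals contain a positive proportion of the primes.

Reduction modulo $p$ then gives the result in characteristic zero.

\begin{theorem}[Theorem~\ref{thm:count}~(ii)]
\label{thm:mainB}
In characteristic zero, there are infinitely many pairwise coprime triples $(a,b,c)$ such that $Y(a,b,c)$ has no negative curve. For large $N$, the number of such triples with $abc\leq N$ is at least a positive constant times $N^{1/7}/\log N$.
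\end{theorem}

Equivalently, for these triples the Seshadri constant of $\mathcal{O}(1)$ at a general point of $\PP(a,b,c)$ takes the maximal value $1/\sqrt{abc}$. One of them is $(4373^2,365^2,793801^2)$, see Remark~\ref{rmk:example}. The conclusion is a Nagata inequality for a specific set of $abc$ torsion points of the plane (Remark~\ref{rmk:nagata}). It does not follow from the recent proof of Nagata's conjecture (see \cite{Tev26}), which concerns very general points.

Two questions are left open. First, our weights are squares, so we say nothing about the case where $\sqrt{abc}$ is irrational, which includes $\PP(9,10,13)$. Second, we do not decide whether our surfaces are Mori dream spaces, or whether they contain a curve of self-intersection zero in characteristic zero. In \cite{GGK21b} such curves are also called negative, and they are excluded for the surfaces considered there.

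The idea of bounding the cone of curves in characteristic zero by a curve that is constructed in positive characteristic comes from \cite{GGK21b}. Our curves were suggested by the way Frobenius destabilizes rank two bundles on a line with three marked points, as in the theory of syzygy gaps \cite{Mon06}. A related use of Frobenius on rational surfaces appears in \cite{CvDB21}.

\section{Preliminaries on blow ups of weighted projective planes}
\label{sec:prelim}

We work over an algebraically closed field $\Bbbk$. The surface $Y=Y(a,b,c)$ is $\mathbb{Q}$-factorial. Its class group has a basis consisting of $E$ and the pullback $H$ of $\mathcal{O}(1)$, with $H^2=1/abc$, $H\cdot E=0$, and $E^2=-1$. Set
\[
D:=\sqrt{abc}\,H-E,\qquad\text{so that}\qquad D^2=0,\quad D\cdot E=1.
\]

\begin{lemma}
\label{lem:nef}
Suppose that in characteristic $p$ there is an irreducible curve $C\subseteq Y(a,b,c)$ with $D\cdot C=0$. Then $C^2=0$, and $Y(a,b,c)$ has no negative curve in characteristic $p$ or in characteristic zero.
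\end{lemma}

\begin{proof}
The orthogonal complement of $D$ is spanned by $D$, and $C\neq E$. So $C$ is numerically a positive multiple of $D$, and $C^2=0$. As $C$ is irreducible, $D$ is nef. Hence every nonzero weighted form of degree $d$ with multiplicity at least $m$ at $e$ satisfies $d\geq m\sqrt{abc}$.

For given $d$ and $m$, these forms make up the kernel of an integer matrix that does not depend on $\Bbbk$. If the matrix is injective modulo $p$, then it is injective in characteristic zero. So the same inequality holds there. Finally, an irreducible curve other than $E$ has class $dH-mE$, where $d$ and $m\geq0$ are the degree and multiplicity of its equation. Its self-intersection is $d^2/abc-m^2\geq0$.
\end{proof}

We describe our planes by their fans. Let $T=\mathbb{G}_m^2$ have coordinates $z,s$, so that $e=(1,1)$.

\begin{definition}
\label{def:fan}
Let $\lambda,\mu$ be positive rational numbers with $\lambda+\mu<1$. Define
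\[
\kappa=\tfrac12\sqrt{1-\lambda-\mu},\qquad v_0=(2,-1),\quad v_1=\left(-\tfrac{1-\lambda}{2},-\tfrac{1+\lambda}{4}\right),\quad v_2=\left(\tfrac{\mu}{2},\tfrac{2-\mu}{4}\right).
\]
Then $\kappa^2v_0+v_1+v_2=0$. Let $X_{\lambda,\mu}$ be the complete toric surface whose rays are spanned by $v_0,v_1,v_2$, and let $D_0,D_1,D_2$ be its boundary curves. Let $\nu_i$ be the positive multiple of $\ord_{D_i}$ with $(\nu_i(z),\nu_i(s))=v_i$. We call $(\lambda,\mu)$ \emph{admissible} if the denominators $a$ of $\frac{2-\mu}{4}$ and $b$ of $\frac{1+\lambda}{4}$, in lowest terms, are coprime.
\end{definition}

Both fractions lie in $(0,1)$, so $a,b>1$. Recall that the value of $\nu_i$ on a Laurent polynomial is the minimum of its values on the monomials that occur. The first assertion of the next lemma is a special case of a criterion in \cite{GGK21a}.

\begin{lemma}
\label{lem:wpp}
Let $(\lambda,\mu)$ be admissible and put $c=ab\kappa^2$.
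\begin{enumerate}
\item The numbers $a,b,c$ are pairwise coprime integers and $X_{\lambda,\mu}\cong\PP(a,b,c)$. If $\kappa$ is rational, then they are perfect squares.
\item The ordered triple $(a,b,c)$ determines $(\lambda,\mu)$.
\item If $\Gamma\subseteq Y(a,b,c)$ is the strict transform of the curve defined by an irreducible Laurent polynomial $f$, then
\[
D\cdot\Gamma=-\kappa\,\nu_0(f)-\frac{\nu_1(f)+\nu_2(f)}{\kappa}-\mult_ef.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\frac{2-\mu}{4}=a'/a$ and $\frac{1+\lambda}{4}=b'/b$. Their difference is $\kappa^2$, so $c=a'b-ab'$ is an integer coprime to $ab$. This equation determines $a'$ modulo $a$ and $b'$ modulo $b$, which gives (2).

The vectors $v_0$ and $w=(1,0)$ form a basis of $\ZZ^2$, and
\[
bv_1=-bw+b'v_0,\qquad av_2=aw-a'v_0.
\]
So $v_0,bv_1,av_2$ are primitive and generate $\ZZ^2$. They satisfy $cv_0+a(bv_1)+b(av_2)=0$. Therefore $X_{\lambda,\mu}\cong\PP(a,b,c)$, with $D_0\sim cH$, $D_1\sim aH$, and $D_2\sim bH$. As $\kappa^2=c/ab$ is in lowest terms, (1) follows.

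For (3), intersect $D$ with
\[
\operatorname{div}(f)=\Gamma+(\mult_ef)E+\nu_0(f)D_0+b\nu_1(f)D_1+a\nu_2(f)D_2,
\]
using $D\cdot D_0=\kappa$ and $D\cdot bD_1=D\cdot aD_2=1/\kappa$.
\end{proof}

\section{Curves of self-intersection zero in positive characteristic}
\label{sec:curves}

In this section we prove the following numerical criterion.

\begin{theorem}
\label{thm:criterion}
Let $(\lambda,\mu)$ be admissible, with weights $a,b,c$. Let $p$ be an odd prime, let $j,r$ be integers with $1\leq j\leq r<p/2$, and put $m=p+r-j$. Assume that
\begin{gather}
(1+\lambda)(2m+j)=4(1-\kappa)m,\label{eq:zero}\\
r<\frac{2\mu p}{2+\mu},\qquad\qquad \frac{\lambda p}{1-\lambda}<r-j+\frac12.\label{eq:ineq}
\end{gather}
Then in characteristic $p$ there is an irreducible curve $C\subseteq Y(a,b,c)$ with $D\cdot C=0$.
\end{theorem}

For the rest of the section we keep these hypotheses and assume that $\Bbbk$ has characteristic $p$.

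\subsection{Preliminary lemmas}
We first introduce new coordinates. Define
\[
\xi=\frac{2zs-z-1}{z-1}=1-\frac{2z(1-s)}{z-1},\qquad
t=\frac{2s(1-\xi)}{\xi^2}=\frac{4zs(1-s)(z-1)}{(2zs-z-1)^2}.
\]
Let $A_1,A_2,A_3\subseteq Y$ be the strict transforms of the irreducible curves defined by $z-1$, $s-1$, and $2zs-z-1$, respectively. Each of these polynomials has multiplicity one at $e$. Let $U\subseteq T$ be the open subset on which none of them vanishes.

\begin{lemma}
\label{lem:coordinates}
The morphism $(\xi,t)\colon U\to\mathbb{A}^2$ is an open immersion, and
\begin{equation}
\label{eq:identity}
\xi^2(1+t)=1+\frac{(1-\xi)^2}{z}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\xi^2(1+t)-1=(1-\xi)\big((1-\xi)-2(1-s)\big)$ and $2(1-s)=(1-\xi)(1-1/z)$. This gives \eqref{eq:identity}. So $1-\xi$ and $\xi^2(1+t)-1$ are units on $U$, and
\[
z=\frac{(1-\xi)^2}{\xi^2(1+t)-1},\qquad s=\frac{\xi^2t}{2(1-\xi)}.
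\]
Hence $(\xi,t)$ is birational and its inverse is regular at every point of the image.
\end{proof}

Next we construct the Pad\'e approximant. Set
\[
n=\frac{p+1}{2}+r-j,\qquad d_Q=\left\lfloor\frac{j-1}{2}\right\rfloor,\qquad d_P=r-1-d_Q.
\]
From $1\leq j\leq r<p/2$ we obtain
\begin{equation}
\label{eq:tame}
0\leq d_P<n\leq n+d_Q<p.
\end{equation}

\begin{lemma}
\label{lem:pade}
There are coprime polynomials $P,Q\in\Bbbk[t]$ of degrees exactly $d_P$ and $d_Q$, vanishing neither at $0$ nor at $-1$, such that $R:=(1+t)^nQ-P$ has order exactly $r$ at $t=0$.
\end{lemma}

\begin{proof}
Pairs of polynomials with $\deg P\leq d_P$ and $\deg Q\leq d_Q$ form a vector space of dimension $r+1$. So there is a nonzero pair for which $t^r$ divides $R$. Since $d_P,d_Q<r$, neither $P$ nor $Q$ is zero. Consider the Wronskian
\[
R'P-RP'=(1+t)^{n-1}S,\qquad S:=nPQ+(1+t)(Q'P-QP').
\]
The coefficient of $t^{\deg P+\deg Q}$ in $S$ is $n+\deg Q-\deg P$ times the leading coefficient of $PQ$. It is nonzero by \eqref{eq:tame}. So $\deg S=\deg P+\deg Q\leq r-1$. On the other hand, $t^{r-1}$ divides $S$. Hence $\deg P=d_P$, $\deg Q=d_Q$, and $S$ is a nonzero constant times $t^{r-1}$.

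Evaluating $S$ at $-1$ gives $P(-1)Q(-1)\neq0$. The Wronskian has order exactly $r-1$ at $0$, so $R$ has order exactly $r$ and $P(0)\neq0$. Also $Q(0)=P(0)$. Finally, a common root of $P$ and $Q$ would be a root of $S$, hence zero, which we have excluded.
\end{proof}

Consider the rational function on $Y$ given by
\begin{equation}
\label{eq:F}
F:=\xi^p(1+t)^nQ(t)-P(t)=(\xi-1)^p(1+t)^nQ(t)+R(t).
\end{equation}
The second equality is where we use the characteristic.

\begin{lemma}
\label{lem:divisor}
There is an irreducible curve $C\subseteq Y$ such that
\[
\operatorname{div}(F/t^r)=C-(p+r)A_1+jA_3.
\]
\end{lemma}

\begin{proof}
The complement of $U$ in $Y$ is the union of $A_1,A_2,A_3,E,D_0,D_1,D_2$. We claim that the valuations of $t$ and $F$ along these curves are as follows.
\[
\begin{array}{c|ccccccc}
 & \ord_{A_1}&\ord_{A_2}&\ord_{A_3}&\ord_E&\nu_0&\nu_1&\nu_2\\ \hline
t&1&1&-2&0&0&0&(2+\mu)/4\\
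F&-p&r&j-2r&0&0&0&r(2+\mu)/4
\end{array}
\]
We check one curve at a time, using Lemma~\ref{lem:pade}.
\begin{itemize}
\item Along $A_1$, the function $\xi$ has a simple pole and $t$ has a simple zero. As $Q(0)\neq0$, the order of $F$ is $-p$.

\item Along $A_2$, both $\xi-1$ and $t$ have simple zeros. The two terms of the second expression in \eqref{eq:F} have orders $p$ and $r$, and $r<p$.

\item Along $A_3$, the function $\xi$ has a simple zero and $t$ has a double pole. The two terms of the first expression in \eqref{eq:F} have orders $p-2n-2d_Q$ and $-2d_P$. These equal $j-2r$ and $j-2r+1$ if $j$ is odd, and $j-2r+1$ and $j-2r$ if $j$ is even.

\item On $E$, the function $\xi$ restricts to the coordinate $1+2\frac{s-1}{z-1}$, and $t$ restricts to $2(1-\xi)/\xi^2$. So $F$ is regular at the generic point of $E$. Its restriction has a pole at $\xi=\infty$, because $t$ vanishes there and $Q(0)\neq0$. In particular, the restriction is not zero.

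\item We have $\nu_0(\xi-1)=1$, and $t$ restricts on $D_0$ to the nonconstant function $4zs^2$. So $F$ restricts to $R(4zs^2)\neq0$.

\item We have $\nu_1(\xi)=\nu_1(s)=-\frac{1+\lambda}{4}$, so $\nu_1\big((1-\xi)^2/z\big)=-\lambda<0$. By \eqref{eq:identity}, $\nu_1(1+t)=\frac{1-\lambda}{2}>0$. Hence $t$, $P(t)$, and $Q(t)$ have valuation zero. Moreover,
\[
\nu_1\big(\xi^p(1+t)^n\big)=\tfrac12\Big(\big(r-j+\tfrac12\big)(1-\lambda)-\lambda p\Big),
\]
which is positive by \eqref{eq:ineq}. So $\nu_1(F)=0$.

\item We have $\nu_2(\xi-1)=\nu_2(z)=\frac{\mu}{2}$ and $\nu_2(t)=\nu_2(zs)=\frac{2+\mu}{4}$. The two terms of the second expression in \eqref{eq:F} have valuations $\frac{p\mu}{2}$ and $\frac{r(2+\mu)}{4}$. The latter is smaller by \eqref{eq:ineq}.
\end{itemize}
The function $t$ is a unit on $U$, and $F$ is regular on $U$. So the formula holds with $C$ the closure of the divisor of zeros of $F|_U$.

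It remains to show that $C$ is a prime divisor. The rational function $P/((1+t)^nQ)$ has a pole of order $n$ at $-1$, and $0<n<p$. So it is not a $p$-th power in $\Bbbk(t)$, and $F$ is irreducible in $\Bbbk(t)[\xi]$. Its two coefficients are coprime, so $F$ is irreducible in $\Bbbk[\xi,t]$. By Lemma~\ref{lem:coordinates}, $C$ is either prime or zero. It is not zero, because $C\cdot E=p+r-j>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Let $C$ be the curve in Lemma~\ref{lem:divisor}, so that $C\sim(m+j)A_1-jA_3$. The valuations $\nu_0$ and $\nu_2$ vanish on $z-1$ and on $2zs-z-1$, while $\nu_1$ takes the values $-\frac{1-\lambda}{2}$ and $-\frac{3-\lambda}{4}$. By Lemma~\ref{lem:wpp}~(3),
\[
D\cdot A_1=\frac{1-\lambda}{2\kappa}-1,\qquad D\cdot A_3=\frac{3-\lambda}{4\kappa}-1.
\]
Therefore
\[
D\cdot C=\frac{4m-(1+\lambda)(2m+j)}{4\kappa}-m,
\]
which is zero by \eqref{eq:zero}.\qed

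\section{A family of weights}
\label{sec:weights}

Rational solutions of \eqref{eq:zero} and \eqref{eq:ineq} are in general not admissible. In this section we produce a large family of admissible ones.

\begin{proposition}
\label{prop:family}
There is a constant $\eta_0>0$ with the following property. Let $g,u,d,k$ be positive integers, put $J=u-gd$, and assume that
\begin{enumerate}
\item[(a)] $g$ and $d$ are even, and $\gcd(u,gd)=1$;
\item[(b)] $0<J\leq u/3$ and $u\leq\eta_0g^2$;
\item[(c)] $\frac18\leq k-\frac{J}{g}\leq\frac38$;
\item[(d)] $p:=g(g-1)(u+d)+k$ is prime.
\end{enumerate}
Then there are $\lambda,\mu,j,r$ satisfying the hypotheses of Theorem~\ref{thm:criterion} for the prime $p$. The weights $a,b,c$ are perfect squares greater than one, and $abc\leq(4p^2/g)^4$. Moreover, the ordered triple $(a,b,c)$ determines $p$.
\end{proposition}

Since $2g<u\leq\eta_0g^2$, we can make $g$ as large as we wish by decreasing $\eta_0$. Define
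\[
B=gu-J,\qquad j=2J,\qquad r=u-k.
\]
Then $p+r=g(g-1)(u+d)+u=gB+J$, and hence $m=p+r-j=gB-J$. Put
\[
x=\frac{J}{B},\qquad\omega=\frac{1-2gx}{g-x},\qquad
\lambda=\frac{1-2gx-x^2}{g^2},\qquad\mu=\frac{1-\omega^2}{g^2}.
\]
By (b) we have $0<gx\leq g/(3g-1)\leq2/5$. It follows that $0<\omega<2/g$ and $0<\lambda,\mu<g^{-2}$.

\begin{lemma}
\label{lem:equation}
The number $\kappa$ is rational, and \eqref{eq:zero} holds.
\end{lemma}

\begin{proof}
Using $\omega(g-x)=1-2gx$, we find
\[
(g-x-\omega)^2=g^2+2gx+x^2-2+\omega^2=g^2(1-\lambda-\mu).
\]
So $\kappa=(g-x-\omega)/2g$. As $m=B(g-x)$ and $2m+j=2gB$, we conclude that
\[
4(1-\kappa)m=\frac{2B}{g}(g+x+\omega)(g-x)=\frac{2B}{g}(g^2-x^2+1-2gx)=(1+\lambda)(2m+j).\qedhere
\]
\end{proof}

The point of the construction is that $g$ cancels from the denominators of both $\lambda$ and $\mu$.

\begin{lemma}
\label{lem:admissible}
The pair $(\lambda,\mu)$ is admissible, with $a\mid m^2$ and $b\mid B^2$.
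\end{lemma}

\begin{proof}
From $B+J=gu$ and $u-J=gd$ we obtain
\[
g^2\lambda B^2=B^2-J^2-2gJB=gu(2B-gu)-2gJB=g^2(2Bd-u^2).
\]
Next, $\omega m=B-2gJ$, so that $m-\omega m=(g-1)B+(2g-1)J=g^2(u-d)$. Therefore
\begin{equation}
\label{eq:numerators}
\lambda B^2=2Bd-u^2,\qquad\mu m^2=(u-d)\big(2m-g^2(u-d)\big).
\end{equation}
By (a), the integers $u,J,B,m$ are odd, while $g$ and $d$ are even. So $\lambda B^2\equiv-1$ and $\mu m^2\equiv2$ modulo $4$. Hence $\frac{1+\lambda}{4}B^2$ and $\frac{2-\mu}{4}m^2$ are integers, that is, $b\mid B^2$ and $a\mid m^2$. Finally, $J=u-gd$ is coprime to $g$ and to $u$ by (a), so
\[
\gcd(m,B)=\gcd(J,B)=\gcd(J,gu)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
By (b) and (c) we have $k\leq u/(3g)+1\leq u/g$. For large $g$ this gives $1\leq j\leq 2u/3\leq r<p/2$.

We now check \eqref{eq:ineq}. All implied constants are absolute. Let $\sigma=k-J/g$, so that $B/g=r+\sigma$. We have $p=gB+O(u)$ and $p=O(g^2u)$. Moreover,
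\[
\frac{2\mu}{2+\mu}=\frac{1}{g^2}+O(g^{-4}),\qquad
\frac{\lambda}{1-\lambda}=\frac{1-2gx}{g^2}+O(g^{-4}).
\]
Multiplying by $p$ and using $u/g^2\leq\eta_0$, we find
\[
\frac{2\mu p}{2+\mu}=r+\sigma+O(\eta_0),\qquad
\frac{\lambda p}{1-\lambda}=r-j+\sigma+O(\eta_0).
\]
Choose $\eta_0$ so that both errors are less than $1/8$ in absolute value. Then (c) gives \eqref{eq:ineq}, and also
\begin{equation}
\label{eq:floor}
0<\frac{2\mu p}{2+\mu}-r<1.
\end{equation}
Together with Lemmas~\ref{lem:equation} and~\ref{lem:admissible}, this verifies the hypotheses of Theorem~\ref{thm:criterion}.

The weights are squares by Lemma~\ref{lem:wpp}. As $a,b>1$ are coprime squares and $\kappa^2>1/8$, we have $c=ab\kappa^2>1$. Since $m<gB<2p$, we also have $abc\leq(ab)^2\leq(mB)^4\leq(4p^2/g)^4$.

Finally, $(a,b,c)$ determines $\lambda$ and $\mu$ by Lemma~\ref{lem:wpp}, and then $j/m$ by \eqref{eq:zero}. The integers $j=2J$ and $m=gB-J$ are coprime, so both are determined. Substituting $p=m+j-r$ in \eqref{eq:floor} leaves at most one integer $r$. So $p$ is determined.
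\end{proof}

\begin{remark}
\label{rmk:example}
In a given case one can check \eqref{eq:ineq} directly, without knowing $\eta_0$. For $(g,u,d,k)=(12,31,2,1)$, the formulas above give the prime $p=4357$ and
\[
r=30,\quad j=14,\quad m=4373,\quad
\lambda=\frac{499}{365^2},\quad\mu=\frac{132530}{4373^2},\quad\kappa=\frac{793801}{365\cdot4373}.
\]
The inequalities \eqref{eq:ineq} read $30<30.09\ldots$ and $16.38\ldots<16.5$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:nef}, the surface $Y(4373^2,365^2,793801^2)$ has no negative curve in characteristics $4357$ and $0$.
\end{remark}

\section{The distribution of the characteristics}
\label{sec:primes}

Call a prime \emph{good} if it arises from a quadruple $(g,u,d,k)$ as in Proposition~\ref{prop:family}. We show that there are many good primes, using two classical results. The first is a consequence of Huxley's zero density estimate, which allows any exponent greater than $1/6$ in place of $1/5$.

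\begin{theorem}[{\cite{Hux72}, see \cite{SV77}}]
\label{thm:huxley}
Let $X\to\infty$ and $X^{1/5}\leq h\leq X^{1/2}$. The set of real $x\in[0,X]$ such that $(x,x+h]$ contains fewer than $h/(2\log X)$ primes has measure $o(X)$.
\end{theorem}

\begin{theorem}[{Brun--Titchmarsh inequality, \cite{MV73}}]
\label{thm:BT}
Let $x>0$ and $h>q\geq1$. The interval $(x,x+h]$ contains at most $2h/(\phi(q)\log(h/q))$ primes in any given reduced residue class modulo $q$.
\end{theorem}

The good primes lie in short intervals starting at multiples of $g(g-1)$. The next lemma shows that these intervals do not overlap too much.

\begin{lemma}
\label{lem:overlap}
The number of quadruples of integers $g,g'\in[G,2G]$ and $f,f'\in[1,G^2]$ with
\[
|g(g-1)f-g'(g'-1)f'|\leq G
\]
is $O(G^3)$.
\end{lemma}

\begin{proof}
Fix $g,g'$ and let $\Delta=\gcd(g(g-1),g'(g'-1))$. The difference above takes at most $2G/\Delta+1$ values. Each value determines $f$ modulo $g'(g'-1)/\Delta$, so it is attained by $O(\Delta)$ pairs $(f,f')$. This gives $O(G+\Delta)$ pairs in total. It remains to prove that $\sum_{g,g'}\Delta=O(G^3)$.

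Write $g(g-1)/g'(g'-1)=q/q'$ in lowest terms. Then $\Delta\leq4G^2/q$, and $1/5\leq q/q'\leq5$ for large $G$. The pairs with $g=g'$ contribute $O(G^3)$, and so do the pairs with $q>G$.

We claim that each ratio $q/q'\neq1$ comes from $O(1)$ pairs $(g,g')$. Indeed, the fraction $\rho=(2g-1)/(2g'-1)$ satisfies
\[
\rho^2-\frac{q}{q'}=\frac{1-q/q'}{(2g'-1)^2}.
\]
So $\rho$ determines $(g,g')$, and $\rho=\sqrt{q/q'}+O(G^{-2})$. Distinct fractions with denominators at most $4G$ differ by at least $1/(16G^2)$, which proves the claim. The remaining pairs therefore contribute $O\big(\sum_{q\leq G}q\cdot G^2/q\big)=O(G^3)$.
\end{proof}

\begin{proposition}
\label{prop:good}
There is a constant $\gamma>0$ such that, for all large $X$, there are at least $\gamma X/\log X$ good primes $p\leq X$ arising from quadruples with $g\geq X^{1/4}$.
\end{proposition}

\begin{proof}
Let $\eta=\min\{\eta_0/16,1/200\}$, and put $G=X^{1/4}$ and $h=\eta G$. Let $w\geq2$ be an absolute constant, to be chosen below, and let $W$ be the product of the primes up to $w$. Consider the set $\mathcal{S}$ of triples of integers $(g,y,\tau)$ with
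\[
G\leq g\leq2G,\qquad8h\leq y\leq16h,\qquad \frac g4\leq\tau\leq\frac g3,\qquad(g,y,\tau)\equiv(2,1,2)\pmod W.
\]
For fixed $w$ we have $|\mathcal{S}|\asymp G^3$. To each triple we attach
\[
f=(g+1)y-\tau,\qquad x_0=g(g-1)f,\qquad I=(x_0,x_0+2h].
\]
The pair $(g,f)$ determines the triple. For large $G$ we have $1\leq f\leq G^2$ and $I\subseteq[0,X]$. Since $g\equiv2$ and $f\equiv1$ modulo $W$, every odd prime factor of $gf$ exceeds $w$.

\emph{The primes in $I$ that are good.} Let $p=x_0+k$ be a prime in $I$. Then $k$ is odd and $1\leq k\leq2h$. Set
\[
d=y-k,\qquad u=f-d=gy-(\tau-k).
\]
Then $d$ is even and positive, $u$ is odd, and (d) holds. We have $J=gk-(\tau-k)$ and $g/8\leq\tau-k\leq g/3$, which gives (c). Furthermore, $0<J\leq2gh$ and $6gh\leq u\leq16gh\leq\eta_0g^2$, which gives (b).

So $p$ is good unless some odd prime $\ell$ divides both $u$ and $gd$. In that case either $\ell\mid g$ and $k\equiv\tau\pmod\ell$, or $\ell\mid f$ and $k\equiv y\pmod\ell$. We then say that $p$ is \emph{discarded} for the triple.

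\emph{Almost every $I$ contains many primes.} Let $\psi(x)$ be the number of triples with $x\in I$. By Lemma~\ref{lem:overlap}, only $O(G^3)$ ordered pairs of triples have intersecting intervals. Hence $\int\psi^2=O(G^4)$. Let $\mathcal{E}$ be the exceptional set in Theorem~\ref{thm:huxley}. If $I$ contains fewer than $h/(2\log X)$ primes, then $(x_0,x_0+h]\subseteq\mathcal{E}$. By the Cauchy--Schwarz inequality, the number of such triples is at most
\[
\frac1h\int_{\mathcal{E}}\psi\leq\frac1h\left(|\mathcal{E}|\int\psi^2\right)^{1/2}=o(G^3).
\]
So, for large $X$, there are at least $|\mathcal{S}|h/(3\log X)$ pairs consisting of a triple and a prime in its interval.

\emph{Few primes are discarded.} Let $\ell$ be a prime with $w<\ell\leq\sqrt{G}$. For large $G$, the proportion of triples with $\ell\mid gf$ is $O(1/\ell)$. Indeed, the condition $\ell\mid g$ fixes $g$ modulo $\ell$, and for given $g,y$ the condition $\ell\mid f$ fixes $\tau$ modulo $\ell$. For each such triple, the primes discarded because of $\ell$ lie in at most two residue classes modulo $\ell$. By Theorem~\ref{thm:BT} there are $O(h/(\ell\log X))$ of them. Summing over $\ell$, we discard at most
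\[
\frac{K}{w}\cdot\frac{|\mathcal{S}|h}{\log X}
\]
pairs, where $K$ does not depend on $w$. Each $gf<G^4$ has at most $8$ prime factors $\ell>\sqrt{G}$, and each of them discards $O(\sqrt{G})$ primes. This accounts for $o(|\mathcal{S}|h/\log X)$ further pairs. We fix $w\geq12K$. Then at least $|\mathcal{S}|h/(5\log X)$ pairs remain for large $X$.

\emph{Conclusion.} Let $\psi_0(p)$ be the number of triples for which $p$ lies in $I$ and is not discarded. We have shown that $\sum_p\psi_0(p)\gg X/\log X$. By Lemma~\ref{lem:overlap} and Theorem~\ref{thm:BT} with $q=1$,
\[
\sum_p\psi_0(p)^2\ll G^3\cdot\frac{h}{\log h}\ll\frac{X}{\log X}.
\]
By the Cauchy--Schwarz inequality, the number of primes with $\psi_0(p)>0$ is $\gg X/\log X$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{theorem}
\label{thm:count}
The following hold.
\begin{itemize}
\item[(i)] For every $p$ in a set of primes of positive lower density, there are pairwise coprime perfect squares $a,b,c>1$ such that $Y(a,b,c)$, in characteristic $p$, contains an irreducible curve of self-intersection zero and no negative curve.
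\item[(ii)] For large $N$, the number of pairwise coprime triples with $abc\leq N$ such that $Y(a,b,c)$ has no negative curve in characteristic zero is $\gg N^{1/7}/\log N$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:family} and Theorem~\ref{thm:criterion}, each good prime $p$ gives a triple $(a,b,c)$ to which Lemma~\ref{lem:nef} applies. By Proposition~\ref{prop:good}, the good primes have positive lower density. This proves (i).

The triples attached to the primes counted in Proposition~\ref{prop:good} are distinct. They satisfy $abc\leq(4X^{7/4})^4=256X^7$, and they have no negative curve in characteristic zero by Lemma~\ref{lem:nef}. Taking $X=(N/256)^{1/7}$ proves (ii).
\end{proof}

\begin{remark}
\label{rmk:nagata}
Let $(a,b,c)$ be as in Theorem~\ref{thm:count}~(ii). Let $Z\subseteq\PP^2_{\mathbb{C}}$ be the set of the $abc$ points $[\zeta_1:\zeta_2:\zeta_3]$ with $\zeta_1^a=\zeta_2^b=\zeta_3^c=1$. Then every plane curve $\Gamma$ satisfies
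\[
\deg\Gamma\geq\frac{1}{\sqrt{|Z|}}\sum_{x\in Z}\mult_x\Gamma.
\]
Indeed, as in \cite{CK11,GGK21b}, the sum of the translates of $\Gamma$ under the group $Z$ descends to a curve on $\PP^2/Z=\PP(a,b,c)$. This curve has degree $abc\cdot\deg\Gamma$ and multiplicity $\sum_{x\in Z}\mult_x\Gamma$ at $e$, and $D$ is nef.
\end{remark}

\end{document}
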